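# Exclusive final states in single and double diffraction with saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we extend the Good–Walker description of exclusive diffractive final states, due to Flensburg, Gustafson and Lönnblad, to cascades with arbitrary internal interactions such as the dipole swing. The amplitudes cover single and double diffraction, add up exactly to the inclusive cross section, and reduce to the earlier ones for a linear cascade. In spite of the interference, the final states can be generated with unit weight, by evolving the unabsorbed cascades backwards in rapidity. For a linear projectile cascade and any target, the cross section for $k$ or more chain ends is at most $\frac34(8/9)^k\sigma_{\rm tot}$ at every energy. This follows from an optimal extension of the Pumplin bound. For two linear cascades it allows double diffractive events to be generated at polynomial cost for any fixed accuracy, although exact evaluation of the amplitudes is #P-hard.

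## 1 Introduction

A sizeable fraction of all high energy collisions contain a large rapidity gap. Good and Walker [1] explained such events by the unequal absorption of different components of the incoming state, and Miettinen and Pumplin [2] identified these components with parton configurations. At small $x$ the configurations can be generated by Mueller's dipole cascade [3]. The Lund model DIPSY [4] adds energy conservation and saturation within the cascade.

Much is known about *inclusive* diffraction in this picture. Mass distributions follow from the Kovchegov–Levin equation [5], or from the fluctuations seen in different Lorentz frames [6,7]. The gap distribution has been related to the genealogy of the cascade [8], and its asymptotic form has been derived [9]. Recently Contreras, Garrido and Levin [10] calculated double diffraction from large pomeron loops. These results do not specify the partons in the excited systems.

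*Exclusive* final states are usually generated from a Regge model [11,12], or from the lowest Fock states $q\bar q$ and $q\bar qg$ [13]. Good–Walker amplitudes for any number of gluons were obtained by Flensburg, Gustafson and Lönnblad (FGL) [14]. To our knowledge theirs is still the most complete treatment of its kind. It leaves three problems open:

- The derivation assumes that the branches of the excited cascade evolve independently. This excludes swings and shared recoils between branches.
- The events are weighted. The weight includes the number of sub-cascades of a generated cascade, which can be exponential in the gluon multiplicity.
- Double diffraction is written as a sum of $2^n$ diagrams, where $n$ is the number of chain ends. No bound on $n$ is given, and no generator.

The aim of this paper is to address these problems. We obtain the amplitudes, and an exact unit-weight generation scheme, for arbitrary cascades on both sides. For linear cascades we also prove an optimal bound on the distribution in $n$, and a bound on the cost of double diffraction. All results are analytic statements within the Good–Walker cascade model, and we report no simulations.

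Some of our tools come from other fields. The backward evolution adapts the gate-by-gate sampling of quantum circuits by Bravyi, Gosset and Liu [15]. Our projection on an elastic target is a variant of Van den Nest's overlap estimator [16]. Truncating an orthogonal expansion by means of a tail bound is a standard idea for Boolean functions [17]. A related basis for dependent binary variables, without the reweighting used below, appears in ref. [18].

Sections 2 and 3 fix the notation for the Good–Walker formalism and the cascades. The amplitudes are derived in section 4, and the event generation in section 5. Section 6 contains the bounds. Open questions and conclusions follow in sections 7 and 8, and three proofs are given in appendices.

## 2 The Good–Walker picture

We work at fixed impact parameter $b$. The projectile and the target develop independent cascades $\omega_p$ and $\omega_t$. Different cascades are orthogonal diffractive eigenstates, with eigenvalues

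$$
S=e^{-F},\qquad F=\sum_{i,j}f_{ij},\qquad f_{ij}\ge0 .
$$

Here $i$ and $j$ run over the projectile and target dipoles present at the collision. With $S_{\rm el}=\langle S\rangle$ the cross sections are

$$
\frac{d\sigma_{\rm tot}}{d^2b}=2(1-S_{\rm el}),\qquad
\frac{d\sigma_{\rm diff\,ex}}{d^2b}=\langle S^2\rangle-S_{\rm el}^2 . \tag{2.1}
$$

Let $P(\omega)$ be the probability for a cascade. We represent the state $\sum_\omega\sqrt{P(\omega)}\,\phi(\omega)|\omega\rangle$ by the real function $\phi$. The scalar product is then the average $\langle\phi\phi'\rangle$, and the incoming state is $\phi=1$. An excited mass eigenstate $\phi_R$ is produced with

$$
S_R=\langle\phi_R\,S\rangle,\qquad d\sigma_R/d^2b=S_R^2 .
$$

## 3 Dipole cascades

### 3.1 General cascades

We discretize rapidity and transverse space, so that there is a finite list of possible *transitions* $e=1,\dots,M$, ordered along the evolution. A transition can be an emission, a swing or a merging. Fluctuations of the valence state can be included as initial transitions.

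The label $e$ specifies the partons or dipoles involved, and how they were produced. The transitions in this production history are the *ancestors* of $e$. They precede $e$, they include their own ancestors, and $e$ cannot occur without them.

A cascade is a sequence $\omega=(\omega_1,\dots,\omega_M)$, with $\omega_e=1$ if $e$ occurs and $\omega_e=0$ otherwise. We make no further assumption about $P(\omega)$. The probability for a transition may depend on everything that happened before it.

### 3.2 Linear cascades

In Mueller's model a dipole $(\mathbf x,\mathbf y)$ splits independently of all others, at the rate

$$
K=\frac{\bar\alpha}{2\pi}\frac{(\mathbf x-\mathbf y)^2}{(\mathbf x-\mathbf z)^2(\mathbf z-\mathbf y)^2}
$$

per unit rapidity and unit area in $\mathbf z$.

More generally, we call a cascade *linear* if its transitions are the nodes of a forest with the following rules. The roots are *active*. An active node $e$ occurs with a fixed probability $q_e$, independently of everything else. It activates one set of successors if it occurs, and a different, disjoint set if it does not. The active leaves are the dipoles present at the collision. We picture the roots at the top.

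In Mueller's model a node is a dipole facing its next possible splitting. It is succeeded either by two daughters or by itself. The independent gluon cascade of ref. [14] is also linear: a gluon is a leaf together with one node for each possible emission. In the notation of that paper $q_e=\beta_e^2=1-\alpha_e^2$.

For a fixed target cascade, a leaf $i$ has the weight $s_i=\exp(-\sum_jf_{ij})$. The average weight of the sub-cascade starting at $e$ obeys

$$
s_e=(1-q_e)\,s_e^0+q_e\,s_e^1 , \tag{3.1}
$$

where $s_e^\nu$ is the product of $s_c$ over the successors $c$ activated by the outcome $\nu$. For Mueller's model this is the discretized Balitsky–Kovchegov (BK) equation [19].

## 4 Exclusive final states

### 4.1 Basic formalism

We first consider one cascade, and let $S$ be any function of it. A *real state* $R$ is a subset of the transitions in some possible cascade, which contains the ancestors of all its members. Its *last* transitions, or chain ends, are the members which are not ancestors of other members. They form a set $L(R)$, with $n(R)$ elements, which determines $R$.

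The state $R$, dressed with all possible virtual transitions, is

$$
D_R(\omega)=\prod_{e\in R}\omega_e .
$$

These states are not orthogonal. Any exclusive model must therefore say which combinations of them are the mass eigenstates.

For strongly ordered rapidities the mass is dominated by the latest emission. We accordingly call $R'$ *lighter* than $R$ if the latest transition in which they differ belongs to $R$. Our definition is then:

> The mass eigenstate $\phi_R$ is the normalized component of $D_R$ which is orthogonal to all lighter dressed states. If this component vanishes, $R$ is not an independent state.

This contains no parameter and does not refer to the target. Section 4.4 shows that it reproduces the FGL amplitudes for linear cascades.

### 4.2 A toy model with saturation

Let a transparent valence particle emit gluon 1 with probability $p$. It then emits gluon 2 with probability $q_0$ if gluon 1 is absent, and $q_1$ if it is present. Saturation corresponds to $q_1<q_0$. Define

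$$
v=(1-p)\,q_0(1-q_0)+p\,q_1(1-q_1),\qquad \tilde p=p\,q_1(1-q_1)/v .
$$

Orthogonalizing $1,\ \omega_1,\ \omega_2,\ \omega_1\omega_2$ in this order gives

$$
1,\qquad \omega_1-p,\qquad \omega_2-q_{\omega_1},\qquad(\omega_1-\tilde p)(\omega_2-q_{\omega_1}).
$$

With $\eta_i=e^{-f_i}$ and $S=\eta_1^{\omega_1}\eta_2^{\omega_2}$, the excitation amplitudes are

$$
\begin{aligned}
S_{\{1\}}&=\sqrt{p(1-p)}\,\big[\eta_1(1-q_1+q_1\eta_2)-(1-q_0+q_0\eta_2)\big],\\
S_{\{2\}}&=\sqrt v\,(1-\tilde p+\tilde p\,\eta_1)(\eta_2-1),\\
S_{\{1,2\}}&=\sqrt{v\,\tilde p(1-\tilde p)}\,(\eta_1-1)(\eta_2-1).
\end{aligned}
$$

For $q_0=q_1$ we have $\tilde p=p$, and up to signs these are the FGL results for independent emissions.

The new effect is that *a real emission changes the probabilities of earlier virtual emissions*. It is needed for conservation of probability. For example, $q_1=0$ gives $\tilde p=0$. Using $p$ in the virtual factor of $S_{\{2\}}$ would then lose cross section, and there is no state $\{1,2\}$ to make up for it.

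### 4.3 General cascade

Fix a set $L$ of transitions, and go through the list backwards, $e=M,\dots,1$. Before step $e$ we hold a weight $\mu$ and a function $g$, both depending on $(\omega_1,\dots,\omega_e)$. Initially $\mu=P$ and $g=S$.

Write $h=(\omega_1,\dots,\omega_{e-1})$ for the earlier history, and set

$$
\bar\mu(h)=\mu(h,0)+\mu(h,1),\qquad q(h)=\mu(h,1)/\bar\mu(h),\qquad g^\nu(h)=g(h,\nu),
$$

with $q=0$ where $\bar\mu=0$. The step is

$$
\begin{aligned}
e\notin L:&\qquad \mu\to\bar\mu, & g&\to(1-q)g^0+q\,g^1,\\
e\in L:&\qquad \mu\to\bar\mu\,q(1-q), & g&\to g^1-g^0 .
\end{aligned}\tag{4.1}
$$

After the final step $\mu$ and $g$ are numbers, which we call $W_L$ and $a_L$. For $L=L(R)$ we write $W_R$ and $a_R$.

**Result 1.** *For any cascade, $W_L>0$ only if $L=L(R)$ for a real state $R$. The independent states $\phi_R$ are exactly those with $W_R>0$. They form a complete orthonormal set, and*

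$$
S_R=\sqrt{W_R}\;a_R,\qquad\qquad\sum_R S_R^2=\langle S^2\rangle . \tag{4.2}
$$

The proof is in appendix A. Since $S_\emptyset=S_{\rm el}$, the exclusive cross sections add up exactly to eq. (2.1).

*Comments:*

1) Each last transition gives a difference $g^1-g^0$. This is the interference between emission before and after the collision.

2) Each last transition also reweights the earlier history. When $q$ is small, $\bar\mu\,q(1-q)\simeq\mu(h,1)$. The virtual cascade is thus conditioned on producing the last transitions which are still to come. This generalizes the replacement $p\to\tilde p$ in the toy model.

3) States with no transition later than $e$ use the first line of eq. (4.1) down to $e$. By eq. (4.2) their sum is $\big\langle\langle S\,|\,\omega_1,\dots,\omega_e\rangle^2\big\rangle$, where the inner average is conditional. The gap distribution is therefore also of Good–Walker form, with the evolution inside the gap averaged in the amplitude.

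### 4.4 The linear limit

In a linear cascade, choosing $l\in L$ multiplies $\mu$ by $q_l(1-q_l)$ and imposes that $l$ is active. This condition fixes the outcome of every node above $l$, and involves no other node.

Hence a node above a chosen node has $q=0$ or $1$, and an inactive node has $q=0$. We call the remaining nodes *free*. A free node keeps $q=q_e$. When it is reached, its subtree has already been averaged over, so

$$
g^\nu=s_e^\nu\times(\text{a factor independent of }\nu). \tag{4.3}
$$

The step replaces $s_e^\nu$ by $s_e$ or by $s_e^1-s_e^0$. Collecting the factors gives

$$
W_R=P(\text{all } l\in L \text{ active})\prod_{l\in L}q_l(1-q_l),\qquad
a_R=\prod_c s_c\,\prod_{l\in L}(s_l^1-s_l^0). \tag{4.4}
$$

Here $c$ runs over the side branches. These are the roots which are not on a path to $L$, and the successors off these paths which are activated by nodes above $L$.

For dipoles, the $c$ are the "parent" dipoles of FGL, $s_l^1$ belongs to the "last pair", and $s_l^0$ to the "hidden" dipole. For small $q_l$, $W_R$ is the probability that a generated cascade contains $R$, which is the weight used in their Monte Carlo. Up to a sign, eq. (4.4) is thus their main formula (sections 4.4 and 5 of ref. [14]).

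### 4.5 Double diffraction

For two cascades we put the target transitions first in the list and use $P=P_tP_p$. The probabilities $q$ on one side never depend on the other side. The mass eigenstates are therefore the products $\phi_{R_p}\phi_{R_t}$, and Result 1 gives all the amplitudes $S_{R_pR_t}$, with any interactions inside both cascades.

The projectile steps leave the function $g=a_{R_p}(\omega_t)$, the amplitude for a fixed target cascade. Thus

$$
S_{R_p\emptyset}^2=W_{R_p}\langle a_{R_p}\rangle_t^2,\qquad
\sum_{R_t}S_{R_pR_t}^2=W_{R_p}\langle a_{R_p}^2\rangle_t . \tag{4.5}
$$

For linear cascades one recovers the sum of $2^{n_p+n_t}$ diagrams in section 7.1 of ref. [14].

This sum is hard to evaluate exactly. Let transparent valence particles on each side emit up to $n$ independent gluons, each with probability $1/2$. Take $e^{-f_{ij}}=1-\delta A_{ij}$, where $A$ is a 0–1 matrix, viewed as a bipartite graph. When all $2n$ gluons are real, inclusion–exclusion gives

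$$
a=\sum_{B,B'}(-1)^{|B|+|B'|}\prod_{i\in B,\,j\in B'}(1-\delta A_{ij})=\sum_C(-\delta)^{|C|}.
$$

Here $B$ and $B'$ run over subsets of the gluons on the two sides, and $C$ over the edge sets which touch every vertex.

Each $C$ has at least $n$ edges, with equality exactly for perfect matchings. For $\delta=2^{-n^2-2}$, the integer nearest to $a/(-\delta)^n$ is therefore the permanent of $A$. Computing that permanent is #P-hard [20], and so is exact evaluation of the amplitude for general $f_{ij}$.

## 5 Event generation

### 5.1 Backward evolution with unit weight

The final states are obtained in three steps:

1. Generate the two cascades. Keep them with probability $S^2=e^{-2F}$. Otherwise the event is non-diffractive.
2. For $e=M,\dots,1$, put $e$ in $L$ with probability
$$
r=\frac{q(1-q)\,(g^1-g^0)^2}{(1-q)(g^0)^2+q\,(g^1)^2}, \tag{5.1}
$$
evaluated at the generated history $h$. Update $\mu$ and $g$ by eq. (4.1).
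3. Return $L$ together with its ancestors.

**Result 2.** *For arbitrary cascades, this procedure returns $(R_p,R_t)$ with probability exactly $S_{R_pR_t}^2$.*

*Proof.* We claim that, before step $e$, the joint probability for survival, for the choices made so far, and for $(\omega_1,\dots,\omega_e)$ is $\mu g^2$. This holds initially. Summing over $\omega_e$ gives

$$
\bar\mu\big[(1-q)(g^0)^2+q(g^1)^2\big]=\bar\mu\big[(1-q)g^0+qg^1\big]^2+\bar\mu\,q(1-q)(g^1-g^0)^2 .
$$

The two terms on the right are the fractions $1-r$ and $r$ of the left side. They are also the new values of $\mu g^2$ in the two lines of eq. (4.1). Thus $0\le r\le1$ and the claim is preserved. At the end $\mu g^2=W_La_L^2$. ∎

The empty outcome, with probability $S_{\rm el}^2$, represents the unscattered and elastic wave. Every other outcome is an unweighted excitation event. All interference is contained in the probabilities $r$.

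### 5.2 Single diffraction

For a linear projectile, the common factor in eq. (4.3) cancels in eq. (5.1). At a free node we may then replace $g^\nu$ by $s_e^\nu$, and at other nodes $r=0$. For small $q_e$ in Mueller's model this gives

$$
dr=K\left(1-\frac{s_{\mathbf{xz}}\,s_{\mathbf{zy}}}{s_{\mathbf{xy}}}\right)^2d^2\mathbf z\,dY . \tag{5.2}
$$

Each dipole is traced back from the collision and emits a last gluon at this rate. When it does so, it is frozen together with its ancestors. A splitting is undone if neither daughter has been frozen by the time it is reached. The whole projectile evolution needs one solution of eq. (3.1).

An elastic target can be selected without evolving the target backwards. Stop after the projectile steps, and generate one more independent target cascade $\omega_t'$. Compute $a=a_{R_p}(\omega_t)$ and $a'=a_{R_p}(\omega'_t)$ from eq. (4.4).

**Result 3.** *For a linear projectile and any target, the weight*

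$$
w=\frac{2aa'}{a^2+a'^2},\qquad |w|\le1,
$$

*gives exactly the single diffractive cross section for every $R_p\ne\emptyset$. An event requires three cascades and two solutions of eq. (3.1).*

*Proof.* The pair $(\omega_t,R_p)$ is generated with probability $P_tW_{R_p}a^2$, so $a\neq0$. The weight is symmetric in the two target cascades. Hence $\langle a^2w\rangle=\frac12\langle(a^2+a'^2)w\rangle=\langle aa'\rangle=\langle a\rangle^2$, which is the first expression in eq. (4.5). ∎

By eq. (4.5), the mean weight of the excited events is the fraction of projectile excitations in which the target stays intact. The weights are therefore small on average only when double diffraction dominates.

## 6 Bounds on chain ends and computing time

### 6.1 The number of last gluons

**Result 4.** *Let the projectile cascade be linear and the target arbitrary, and put $n_p=n(R_p)$. For $1\le u\le9/8$,*

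$$
\sum_{R_p,R_t}u^{n_p}S_{R_pR_t}^2\le S_{\rm el}^{\,\gamma},\qquad\gamma=\tfrac12\big(1+\sqrt{9-8u}\big). \tag{6.1}
$$

*Moreover,*

$$
\sum_{R_p,R_t}n_p\,S_{R_pR_t}^2\le-2S_{\rm el}\ln S_{\rm el}. \tag{6.2}
$$

*For each $0<S_{\rm el}<1$, the right side of eq. (6.1) is the supremum of the left side over linear cascades. For $u>9/8$ the supremum is infinite.*

At $u=1$, eq. (6.1) reads $\langle S^2\rangle\le\langle S\rangle$, which is the Pumplin bound [21].

*Proof.* Fix the target cascade. Let $Z_e=\sum_Lu^{|L|}W_La_L^2$ for the sub-cascade starting at $e$. By eq. (4.4), $Z$ is multiplicative over independent sub-cascades. Let $Z_e^\nu$ be the product over the successors for outcome $\nu$, and put

$$
V_e=q_e(1-q_e)(s_e^1-s_e^0)^2=(1-q_e)(s_e^0)^2+q_e(s_e^1)^2-s_e^2 .
$$

The set $L=\emptyset$ contributes $s_e^2$ to $Z_e$, and $L=\{e\}$ contributes $uV_e$. The non-empty sets below outcome $\nu$ contribute $Z_e^\nu-(s_e^\nu)^2$, times the probability of that outcome. Therefore

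$$
Z_e=(1-q_e)Z_e^0+q_eZ_e^1+(u-1)V_e . \tag{6.3}
$$

This is an equation of Kovchegov–Levin type, with a source term.

We show that $Z_e\le s_e^\gamma$ by induction from the leaves, where $Z=s^2\le s^\gamma$. The inequality is preserved by products, so $Z_e^\nu\le(s_e^\nu)^\gamma$. Since $\gamma(1-\gamma)=2(u-1)$, the function $s^\gamma+(u-1)s^2$ has second derivative $2(u-1)(1-s^{\gamma-2})\le0$ on $(0,1]$. Its concavity and eq. (3.1) give

$$
(1-q_e)(s_e^0)^\gamma+q_e(s_e^1)^\gamma+(u-1)V_e\le s_e^\gamma ,
$$

which completes the induction.

Next let $H=\partial Z/\partial u$ at $u=1$, and $\chi(s)=-2s\ln s$. The bound $H\le\chi(s)$ holds at the leaves, where $H=0$. It is preserved by products, because $Z\le s$ at $u=1$ and $\chi(ss')=s\chi(s')+s'\chi(s)$. It is preserved by eq. (6.3), because $\chi(s)+s^2$ is concave on $[0,1]$.

By eq. (4.5), summing over $R_t$ amounts to averaging over the target cascade. Both $s^\gamma$ and $\chi$ are concave, so eqs. (6.1) and (6.2) follow. Optimality is proved in appendix B. ∎

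Now take $u=9/8$ and subtract the elastic term. We use $\sqrt s-s^2\le\frac32(1-s)$ and $-s\ln s\le1-s$, and integrate over $b$. For $k\geq1$ this gives

$$
\sigma(n_p\ge k)\le\tfrac34\left(\tfrac89\right)^k\sigma_{\rm tot},\qquad\quad
\sum_R n_p\,\sigma_R\le\sigma_{\rm tot}. \tag{6.4}
$$

These bounds do not depend on the energy, the splitting kernel, the cutoffs or the target.

In contrast, ref. [9] finds a broad distribution, $1/[k(k-1)]$, for the number $k$ of *interacting* dipoles. There is no conflict, since the virtual cascade of one last gluon can interact many times.

Linearity cannot simply be dropped. Let $m$ black gluons be emitted independently with probability $1/2$, and then merge in pairs, by a fixed rule, into transparent objects. Then $S=\frac12[1+\prod_{e\le m}(1-2\omega_e)]$. The only excited state produced has $n=m$, and its probability is $1/4$.

### 6.2 The cost of double diffraction

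Let both cascades be linear. The projectile is treated exactly, as in section 5.2. This leaves the function $\psi(\omega_t)=a_{R_p}(\omega_t)$, and each value of $\psi$ costs one solution of eq. (3.1).

Suppose that the backward evolution of the target has chosen the set $L$ and reaches a free node $e$. Keep the history $h$ and the paths to $L$, set $\omega_e=\nu$, and generate the rest of the cascade afresh. For each $l\in L$, generate a sub-cascade for both outcomes. By the rules in section 4.4, $g^\nu$ is the mean of

$$
X_L=\sum_{B\subseteq L}(-1)^{|L\setminus B|}\,\psi(\omega^B), \tag{6.5}
$$

where $\omega^B$ uses outcome 1 for $l\in B$ and outcome 0 for the other members of $L$.

We estimate $g^0$ and $g^1$ from $J$ fresh samples each, and insert the estimates in eq. (5.1). If both vanish we take $r=0$. The event is abandoned if $|L|$ exceeds $k$.

Let $N$ be the number of active nodes in a target cascade, that is, the number of decisions needed to generate it on the grid. Let $d$ be the largest value of $\sum_e|\omega_e-q_e|$ along an active path from a root, or 1 if that is larger.

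**Result 5.** *This generator has unit weights, and uses on average at most $2^{k+1}J\langle N\rangle$ values of $\psi$. For every set of final states, its error in $d\sigma/d^2b$ is at most*

$$
\left(\tfrac89\right)^{k+1}+\sqrt{\frac{\langle N\rangle\,\langle N(4d)^k\rangle}{J}} . \tag{6.6}
$$

*Suppose that the target is a dipole cascade with $\sum_eq_e\le\Lambda$ along every path. Then an error $\epsilon<1$ is reached with an average of at most*

$$
\epsilon^{-2}\,\langle N^2\rangle^{3/2}\,\big[C(\Lambda+k)\big]^k,\qquad k=\left\lceil\frac{\ln(2/\epsilon)}{\ln(9/8)}\right\rceil, \tag{6.7}
$$

*values of $\psi$. The constant $C$ depends only on the number of valence dipoles.*

The proof is in appendix C. For a bounded splitting rate, $\Lambda$ is proportional to the rapidity range. At fixed accuracy, the number of evaluations is thus cubic in the size of an ordinary cascade, times a power of the rapidity range. This is a worst-case estimate with large constants, and it should not be read as a practical running time.

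## 7 Future developments

Results 1 and 2 hold with full saturation in the excited cascades, but there we have no bound on the cost of the conditional averages in eq. (4.1). The example in section 6.1 shows that an extension of Result 4 must use specific properties of the swing. It is also open whether the particular kernel $K$ gives a faster decrease than $(8/9)^k$.

As in ref. [14], the mass eigenstates are part of the model and are not derived from QCD. In particular, histories which differ only by a swing are treated as orthogonal. A comparison with data would also need the selection of backbone gluons, final state radiation and hadronization, as described in that paper.

## 8 Conclusions

Orthogonalizing the dressed cascades in order of mass gives exclusive amplitudes for single and double diffraction, with arbitrary interactions inside the cascades. They satisfy the Good–Walker sum rule, and contain the FGL formula as their linear limit. With saturation, the real emissions reweight the virtual emissions which precede them.

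The final states can be generated exactly and with unit weight, starting from the cascades which escape absorption. For a linear projectile this is a backward shower with the positive rate (5.2). The number of chain ends then has an exponential tail which is independent of energy. For two linear cascades, this makes the cost of double diffraction polynomial at any fixed accuracy.

## Appendices

### A Amplitudes for a general cascade

Take any weight $\mu\geq0$ on $\{0,1\}^e$, with scalar product $(f,g)_\mu=\sum\mu fg$. Order the monomials $\omega^L=\prod_{l\in L}\omega_l$ so that $L'$ precedes $L$ when the latest element in which they differ belongs to $L$. Let $\rho_L$ be the component of $\omega^L$ orthogonal to all preceding monomials.

We claim that, for every function $g$,

$$
(\rho_L,\rho_L)_\mu=W_L,\qquad(\rho_L,g)_\mu=W_L\,a_L, \tag{A.1}
$$

where $W_L$ and $a_L$ are obtained from $\mu$ and $g$ by eq. (4.1).

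This is trivial for $e=0$. For $e>0$, put $\bar g=(1-q)g^0+qg^1$ and $\Delta g=g^1-g^0$. Then $g=\bar g+(\omega_e-q)\Delta g$, and summing over $\omega_e$ gives

$$
(f,g)_\mu=(\bar f,\bar g)_{\bar\mu}+(\Delta f,\Delta g)_{\bar\mu q(1-q)} .
$$

The map $g\mapsto(\bar g,\Delta g)$ thus splits the space into two orthogonal parts.

The monomials without $\omega_e$ come first. They map to $(\omega^L,0)$ and span the first part. A monomial $\omega_e\omega^{L'}$ maps to $(q\omega^{L'},\omega^{L'})$, and its first component is removed by the orthogonalization. What remains is the same problem in $e-1$ variables, with the two lines of eq. (4.1) as data. This proves eq. (A.1) by induction.

The monomials span all functions. The $\rho_L/\sqrt{W_L}$ with $W_L>0$ are therefore a complete orthonormal set.

It remains to identify these states with the $\phi_R$ when $\mu=P$. If $L$ lies in no possible cascade, $\omega^L$ vanishes. If $L$ contains an ancestor of one of its members, dropping that ancestor gives an equal monomial which precedes $\omega^L$. In both cases $W_L=0$. The remaining monomials are the $\omega^{L(R)}=D_R$.

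Finally, the two orderings agree. Let $e\in R$ be the latest transition in which $R$ and $R'$ differ. A descendant of $e$ in $R$ would also lie in $R'$, and would force $e\in R'$. Hence $e\in L(R)$, while $e\notin L(R')$. A transition later than $e$ is last in $R$ exactly when it is last in $R'$. Thus $L(R')$ precedes $L(R)$, and Result 1 follows.

### B Optimality of the bound

Let the tree $T_0$ be a black leaf, with $s=0$. Let $T_{j+1}$ be a node with $q=1/2$, followed by two copies of $T_j$ if it occurs and by a transparent leaf otherwise. For $T_j$ write $s_j=1-t_j$ and $Z_j=1-c_jt_j$. Equations (3.1) and (6.3) give

$$
t_{j+1}=t_j-\tfrac12t_j^2,\qquad Z_{j+1}=\tfrac12(1+Z_j^2)+(u-1)t_{j+1}^2 ,
$$

and hence

$$
c_{j+1}-c_j=\frac{t_j}{2-t_j}\Big[c_j(1-c_j)-2(u-1)\big(1-\tfrac12t_j\big)^2\Big]. \tag{B.1}
$$

The difference $1/t_{j+1}-1/t_j=1/(2-t_j)$ lies between $1/2$ and 1. Therefore $t_j\to0$ and $\sum_jt_j=\infty$.

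If $u>9/8$, the bracket in eq. (B.1) is eventually below a negative constant, since $c(1-c)\le1/4$. Thus $c_j\to-\infty$.

If $u\le9/8$, suppose that $c_j\ge\gamma+\zeta$ for some $\zeta>0$ and all large $j$. As $\gamma\ge1/2$, the bracket is then eventually below $-\zeta^2/2$. This gives $c_j\to-\infty$, a contradiction. Hence $\liminf c_j\le\gamma$.

For a given $0<s<1$, take $m_j=\lfloor\ln s/\ln s_j\rfloor$ independent copies of $T_j$. Add one leaf of weight $s/s_j^{m_j}$, which tends to 1. This cascade has $S_{\rm el}=s$ and

$$
Z=(1-c_jt_j)^{m_j}\,(1+o(1)),\qquad m_jt_j\to-\ln s .
$$

Thus $\limsup Z\ge s^\gamma$ for $u\le9/8$, and $Z\to\infty$ for $u>9/8$.

### C Error of the double diffractive generator

**Comparison with the exact generator.** Run the exact and approximate generators on the same cascades, with the same random number for each decision. By eq. (6.1), applied to the target, the exact one ends with $|L|>k$ with probability at most $(8/9)^{k+1}$. It remains to bound the probability $\Pi$ that a decision first differs while $|L|\le k$.

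A step at a free node is specified by $(R_p,L,e,h)$. Put $\mathbf v=(\sqrt{1-q}\,g^0,\sqrt q\,g^1)$, and let $\hat{\mathbf v}$ be its estimate. The exact generator reaches the step with probability $\bar\mu|\mathbf v|^2$.

We have $r=\sin^2\theta$, where $\theta$ is the angle from $(\sqrt{1-q},\sqrt q)$ to $\mathbf v$. Hence

$$
|r-\hat r|\le|\sin(\theta-\hat\theta)|\le|\mathbf v-\hat{\mathbf v}|/|\mathbf v| ,
$$

and the outer inequality also holds if $\hat{\mathbf v}=0$. Summing over steps and using the Cauchy–Schwarz inequality gives

$$
\Pi^2\le\Big(\sum\bar\mu|\mathbf v|^2\Big)\Big(\sum\bar\mu\,\big\langle|\mathbf v-\hat{\mathbf v}|^2\big\rangle\Big).
$$

The first factor is a mean number of steps, and is at most $\langle N\rangle$. In the second, the sampling variance is at most $\langle X_L^2|h\rangle/J$. Thus $\Pi^2\le\langle N\rangle\,Q/J$, with

$$
Q=\sum_{|L|\le k}W_L\sum_{R_p}W_{R_p}\langle N_L\,X_L^2\rangle_L .
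$$

Here $\langle\cdot\rangle_L$ keeps only the paths to $L$ fixed. The number $N_L$ counts the active nodes outside the subtrees of $L$.

**Sum over the projectile.** For fixed $\omega_p$, the function $S$ is a product over target leaves. Let $S_l^\nu$ be the factor from the sub-cascade of $l$ with outcome $\nu$, and $S_*$ the factor from all leaves not below $L$. Completeness of the projectile states gives

$$
\sum_{R_p}W_{R_p}X_L^2=\Big\langle S_*^2\prod_{l}(S_l^1-S_l^0)^2\Big\rangle_p
\le\Big\langle S_*\prod_l\big[(1-S_l^0)+(1-S_l^1)\big]\Big\rangle_p .
$$

Mark each active target leaf $j$ independently, with probability $1-\exp(-\sum_if_{ij})$. Call a set $L$ of active nodes a *cover* if every mark lies below exactly one member, and every member has a mark below it. For given outcomes $\nu_l$, the probability that $L$ is a cover is $S_*\prod_l(1-S_l^{\nu_l})$.

For either outcome, $q_l(1-q_l)$ equals the probability of that outcome times $\xi_l=|\omega_l-q_l|$. Equation (4.4) therefore turns the bound into an average over ordinary marked cascades:

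$$
Q\le\Big\langle N\sum_{\text{covers},\ |L|\le k}\ \prod_{l\in L}\xi_l\Big\rangle .
$$

**Counting the covers.** We argue as for Kraft's inequality. Select each active node independently, with probability $\xi_e/2d$. Consider the event that all members of a cover $L$ are selected, and no node above them is.

Any one path is free of selected nodes with probability at least $1/2$. The event therefore has probability at least $\prod_l(\xi_l/4d)$. On this event, $L$ is the set of first selected nodes on the paths to the marks, so different covers give disjoint events. It follows that $\sum_L\prod_l(\xi_l/4d)\le1$.

Hence $Q\le\langle N(4d)^k\rangle$, which proves eq. (6.6).

**Moments of $d$.** Let $G$ be the largest number of splittings on an active path, so that $d\le1+\Lambda+G$. Give each leaf a factor 2 for every splitting above it. A splitting doubles both this factor and the number of dipoles, so a node increases the mean total by at most $1+3q_e$.

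With $N_0$ valence dipoles, induction from the leaves gives $\langle2^G\rangle\le N_0e^{3\Lambda}$. Thus $P(G\ge j)\le N_0e^{3\Lambda}2^{-j}$, and $\langle d^{2k}\rangle^{1/2k}\le C'(\Lambda+k)$, where $C'$ depends only on $N_0$.

Choose $k$ as in eq. (6.7), and $J=\lceil4\epsilon^{-2}\langle N\rangle\langle N(4d)^k\rangle\rceil$. Each term in eq. (6.6) is then at most $\epsilon/2$. The cost (6.7) follows from $\langle Nd^k\rangle\le\langle N^2\rangle^{1/2}\langle d^{2k}\rangle^{1/2}$.

## References

[1] M. L. Good and W. D. Walker, Phys. Rev. 120 (1960) 1857.

[2] H. I. Miettinen and J. Pumplin, Phys. Rev. D18 (1978) 1696.

[3] A. H. Mueller, Nucl. Phys. B415 (1994) 373.

[4] C. Flensburg, G. Gustafson and L. Lönnblad, *Inclusive and exclusive observables from dipoles in high energy collisions*, arXiv:1103.4321.

[5] Yu. V. Kovchegov and E. Levin, *Diffractive dissociation including multiple pomeron exchanges in high parton density QCD*, hep-ph/9911523.

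[6] Y. Hatta, E. Iancu, C. Marquet, G. Soyez and D. N. Triantafyllopoulos, Nucl. Phys. A773 (2006) 95.

[7] E. Avsar, G. Gustafson and L. Lönnblad, *Diffractive excitation in DIS and pp collisions*, arXiv:0709.1368.

[8] A. H. Mueller and S. Munier, *Diffractive electron-nucleus scattering and ancestry in branching random walks*, arXiv:1805.09417.

[9] A. D. Le, A. H. Mueller and S. Munier, *Analytical asymptotics for hard diffraction*, arXiv:2103.10088.

[10] C. Contreras, J. Garrido and E. Levin, *Double diffraction production for dipole-dipole scattering at high energies*, arXiv:2610.27308.

[11] S. Ostapchenko, Phys. Rev. D83 (2011) 014018.

[12] C. O. Rasmussen and T. Sjöstrand, *Models for total, elastic and diffractive cross sections*, arXiv:1804.10373.

[13] T. Toll, B. Naik, J. Singh and T. Ullrich, *Inclusive diffraction in eA at small x with the Sartre event generator*, arXiv:2609.38963.

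[14] C. Flensburg, G. Gustafson and L. Lönnblad, *Exclusive final states in diffractive excitation*, arXiv:1210.2407.

[15] S. Bravyi, D. Gosset and Y. Liu, *How to simulate quantum measurement without computing marginals*, arXiv:2112.08499.

[16] M. Van den Nest, *Simulating quantum computers with probabilistic methods*, arXiv:0911.1624.

[17] N. Linial, Y. Mansour and N. Nisan, J. ACM 40 (1993) 607.

[18] M. Heidari and R. Khardon, *Learning DNF through generalized Fourier representations*, arXiv:2506.01075.

[19] I. Balitsky, Nucl. Phys. B463 (1996) 99; Yu. V. Kovchegov, Phys. Rev. D60 (1999) 034008.

[20] L. G. Valiant, Theor. Comput. Sci. 8 (1979) 189.

[21] J. Pumplin, Phys. Rev. D8 (1973) 2899.
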